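\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bN}{\mathbf N}
\newcommand{\bM}{\mathbf M}
\newcommand{\KK}{\mathbb K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\tl}{\tilde\lambda}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Op}{Op}

\title{Rigidity of general relativity at every order in the momenta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the real, spatially covariant, first class deformations of the Hamiltonian constraint in $3+1$ dimensions that involve finitely many derivatives of the metric and its momentum. A formal local canonical transformation and a recombination of the constraints reduce each of them to a change of the cosmological constant. The degree in the momenta and their derivatives is arbitrary, and no constraint algebra is prescribed. For deformations of general relativity, this removes the restriction to two powers of the momenta in the rigidity theorem of Gomes and Shyam.
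\end{abstract}

\section{Introduction}

In canonical form \cite{ADM}, vacuum general relativity describes a Riemannian three-metric $g_{ab}$ and its momentum $\pi^{ab}$, subject to the constraints
\begin{equation}
H_\Lambda=\frac{1}{\sqrt g}\Big(\pi^{ab}\pi_{ab}-\frac12\pi^2\Big)-\sqrt g\,(R-2\Lambda),\qquad H_a=-2\nabla_b\pi^b_a .
\end{equation}
We write $H(N)=\int NH$ for a smeared density. The vector constraint generates spatial diffeomorphisms, and the scalar constraint satisfies
\begin{equation}\label{dirac}
\{H_\Lambda(N),H_\Lambda(M)\}=H_a\big(g^{ab}(N\nabla_bM-M\nabla_bN)\big).
\end{equation}
All four constraints are therefore first class, and two degrees of freedom per point remain.

The algebra \eqref{dirac} expresses that the slices lie in a space-time. The count of degrees of freedom needs much less: the bracket only has to be some combination of the constraints. One may ask whether this weaker property already singles out general relativity. Gomes and Shyam \cite{GS} studied the question for scalar constraints that are at most quadratic in the momenta and contain any finite number of spatial derivatives. They left higher powers of the momenta open.

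Higher powers change the nature of the problem. Every scalar built from the space-time Weyl tensor deforms $H_\Lambda$ into a constraint that is first class to first order in the coupling. So no calculation linear in the modification can establish rigidity. We show that the nontrivial deformations of this kind cannot be completed to all orders with finitely many derivatives, and that there are no others.

\section{Deforming the Hamiltonian Constraint}

A \emph{local tensor} is a real polynomial in the tensors $\nabla^jR_{ab}$ and $\nabla^j(\pi^{ab}/\sqrt g)$, $j\ge0$, formed with the metric and the volume form. These tensors have \emph{weight} $j+2$ and $j+1$ respectively. A local density is $\sqrt g$ times a local scalar. A \emph{deformation} is a formal series
\[
H=H_\Lambda+\eps h_1+\eps^2h_2+\cdots
\]
of local densities. It has \emph{finite order} if only finitely many of the tensors above occur in the whole series. The degrees of the $h_j$ are not restricted, and neither parity nor time reversal is assumed. The deformation is \emph{first class} if
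\begin{equation}\label{closure}
\{H(N),H(M)\}=\int\big(f(N,M)\,H+f^a(N,M)\,H_a\big),
\end{equation}
where $f,f^a$ are Laurent series in $\eps$ of local bidifferential expressions. They need not have finite order.

Two operations preserve \eqref{closure} without changing the theory. The first is the canonical transformation $\exp(\eps^j\{\cdot,S\})$, $j\geq1$, where $S$ is the integral of a local density plus a multiple of the Chern--Simons functional of $g$. The second is the recombination $H\mapsto H+\eps^j(OH+O^aH_a)$, $j\ge1$, with local differential operators $O,O^a$. Deformations are \emph{equivalent} if they are related by a sequence of such operations, finitely many at each order in $\eps$.

\begin{theorem}\label{main}
Every first class deformation of finite order is equivalent to $H_{\Lambda(\eps)}$ for some real power series $\Lambda(\eps)=\Lambda+O(\eps)$.
\end{theorem}

When $\Lambda=0$ the parameter can be dispensed with.

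\begin{corollary}\label{single}
Let $H=H_0+\sum_{w\ge3}H^{(w)}$, where $H^{(w)}$ is a local density of weight $w$, be a polynomial or a power series in finitely many of the tensors above. If $H$ is first class, with structure functions that are power series in local tensors, then it is equivalent to $H_0$ order by order in the weight.
\end{corollary}

The proof has three parts. Section \ref{s:normal} shows that the first term that cannot be removed is a Weyl scalar. Section \ref{s:bracket} uses the exact bracket to show that the linearized evolution is effectively of first order in spatial derivatives, with a polynomial dispersion relation. Section \ref{s:weyl} shows that these conclusions are incompatible.

\subsection*{Comparison with earlier work}

Hojman, Kucha\v r and Teitelboim \cite{HKT} recover general relativity from the algebra \eqref{dirac}. Farkas and Martinec \cite{FM} ask only for closure and allow a very general potential, but take an ultralocal quadratic kinetic term. Other restricted families are examined in \cite{KMT,LM,CDL}.

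The closest result is that of Gomes and Shyam \cite{GS}, who allow derivatives in the quadratic kinetic term and add a linear term. Any such statement has to be understood up to equivalence, since $(1+R^2)H_0$ is first class and quadratic in the momenta. For $\Lambda=0$, Corollary \ref{single} covers their higher derivative constraints together with all higher powers of the momenta. For $\Lambda\ne0$ we treat families through $H_\Lambda$, and make no claim about isolated constraints.

Proposition \ref{normal} below is a Hamiltonian counterpart of the classification of consistent Lagrangian deformations by Barnich, Brandt and Henneaux \cite{BBH}. We prove it with the invariant variational bicomplex \cite{AP}. Glavan, Mukohyama and Zlosnik \cite{GMZ} derived a constraint from the cubic curvature action and showed that it closes to first order and is inequivalent to general relativity; see also \cite{Barker}. By Theorem \ref{main}, such a deformation has no first class completion of finite order. The chiral theories of Bengtsson and Krasnov \cite{Bengtsson,Krasnov} do close exactly at finite order, but they are complex in Lorentzian signature; their reality conditions are studied in \cite{KM}.

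Several of our tools come from elsewhere. Proposition \ref{order} adapts Moser's reduction of singular differential systems \cite{Moser} and the trace argument for the integrability of characteristics \cite{Gabber}. The last step uses the complex shift of \cite{BCFW} and the $U(n)$ action on contact amplitudes described by Henning and Melia \cite{HM}. That a bound on Regge growth excludes four-graviton contact terms in four dimensions was shown in \cite{CRG}. Here such a bound is derived from closure, for any number of gravitons.

\section{Isolating the First Essential Order}\label{s:normal}

We use two descriptions of the constraint surface. In coordinates, the ADM constraints can be solved for $\partial_1^2g_{22}$ and $\partial_1\pi^{a1}$. Call a jet of $(g,\pi)$ \emph{free} if it is not a derivative of one of these. The free jets, the constraints and the derivatives of the constraints are polynomial coordinates over the field generated by $g_{ab}$ and $\sqrt g$. The same holds for any deformation, order by order. So functions on the deformed constraint surface are power series in $\eps$ with coefficients depending on the free jets. In particular, multiplication by $\eps$ is injective on them.

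Covariantly, a jet of a solution of the ADM constraints is a jet of a spacelike hypersurface in an Einstein space-time. The jets of the space-time are freely parametrized by the totally symmetrized $j$th derivatives $\Psi^{(j)},\bar\Psi^{(j)}$ of the Weyl spinors \cite{Penrose}. We call these the \emph{Weyl variables}; they have weight $j+2$. The jets of the hypersurface are freely parametrized by its unit normal $\hat n$ and the symmetrized derivatives $u_j=\nabla_{(a_1}\cdots\nabla_{a_{j-2}}K_{a_{j-1}a_j)}$, $j\ge2$, of its extrinsic curvature.

By the Gauss--Codazzi and evolution equations, local tensors on the constraint surface are exactly the polynomials in the $u_j$ and the Weyl variables, split with respect to $\hat n$. A local density vanishing there has the form $OH_\Lambda+O^aH_a$. We fix local tensors representing the Weyl variables, homogeneous when $\Lambda$ is given weight two.

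A \emph{Weyl scalar} $W$ is a real Lorentz invariant polynomial in the Weyl variables. Its \emph{leading part} consists of the terms of highest weight $w$ and, among these, of lowest degree $n$. Evaluate the leading part multilinearly on $n$ plane waves $\exp(p_i\cdot x)$ with $p_i=\lambda_i\tl_i$. A wave of helicity $\eta_i=+1$ has $\bar\Psi=\tl_i^4$, and one of helicity $\eta_i=-1$ has $\Psi=\lambda_i^4$. The results are polynomials $\cA_{\eta_1\dots\eta_n}$ in the spinor products $\langle ij\rangle$ and $[ij]$, the \emph{amplitudes} of $W$. They determine the leading part, and a space-time derivative acts on them as multiplication by $P=\sum p_i$. We call $W$ \emph{essential} if $n\ge3$ and some amplitude does not vanish identically on $P=0$.

\begin{proposition}\label{normal}
A first class deformation, of finite order or not, is equivalent either to some $H_{\Lambda(\eps)}$ or to
\begin{equation}\label{nf}
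H_{\Lambda(\eps)}+\eps^\nu\sqrt g\,W+O(\eps^{\nu+1}),\qquad \nu\ge1,\quad W\text{ essential}.
\end{equation}
\end{proposition}

\begin{proof}
Suppose inductively that $H=H_{\Lambda(\eps)}+\eps^\nu h+O(\eps^{\nu+1})$. At order $\eps^\nu$, equation \eqref{closure} gives
\[
\{h(N),H_\Lambda(M)\}-\{h(M),H_\Lambda(N)\}=0
\]
on the ADM constraint surface. Thus $N\mapsto h(N)$ is a closed one-form on the space of spacelike hypersurfaces of any Einstein space-time. Equivalences of order $\eps^\nu$ let us subtract from it the variation of any allowed generator $S$.

\emph{Step 1: a closed four-form.} Consider the bundle of infinite jets of hypersurfaces, with an adapted orthonormal coframe $\theta^0,\theta^a$. Call a form on it \emph{natural} if it is an $SO(3)$ invariant polynomial in the Weyl variables, the $u_j$, the coframe and the covariant differentials of $\hat n$ and $u_j$. The exterior derivative preserves natural forms. Subtracting from the differentials of $\hat n,u_2,\dots$ their values along the hypersurface gives contact forms $c_1,c_2,\dots$, and we put $c_0=\theta^0$. A form has bidegree $(i,l)$ if it has $i$ factors $\theta^a$ and $l$ contact factors.

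Let $d_H$ be the part of $d$ that preserves $l$. It sends $c_j$ to $\theta^a\wedge c_{j+1,a}$ plus terms containing $c_0,\dots,c_j$. Filter forms by the sum of the indices $j$, and identify products of $l$ contact forms with antisymmetric polynomials in $l$ vectors. The top part of $d_H$ is then exterior multiplication by the sum of these vectors. This Koszul differential is exact for $i<3$ and $l\ge1$. By induction on the filtration, so is $d_H$ on natural forms.

Our one-form is obtained by integrating the contraction of $N\hat n$ with $\Delta=(h/\sqrt g)\,\theta^0\theta^1\theta^2\theta^3$. Since it is closed, the $(3,2)$ part of $d\Delta$ integrates to zero on each hypersurface. Integration by parts writes that part as $d_H$ of a natural $(2,2)$ form, which we subtract from $\Delta$. By the exactness just proved, further corrections of bidegrees $(1,3)$ and $(0,4)$ make $\Delta$ closed. None of these corrections changes the one-form. An exact natural form $d\psi$ gives the variation of $S=\int\psi$, so we may now change $\Delta$ by exact natural forms.

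\emph{Step 2: removing the hypersurface.} The homotopy $u_j\mapsto tu_j$ preserves natural forms. It reduces $\Delta$ to a form on the bundle of unit normals, whose fibre is hyperbolic three-space. Along the fibre, $d$ is the differential of the relative Lie algebra complex of $(\mathfrak{so}(3,1),SO(3))$, with coefficients in a sum of finite dimensional representations. Nontrivial irreducible coefficients have no cohomology, and trivial ones give the cohomology of $S^3$ \cite{CE}. So the fibre cohomology consists of Lorentz invariants multiplied by $1$ or by the fibre volume form $\upsilon$.

Hence, after subtracting an exact form, the part of $\Delta$ of fibre degree three is $\upsilon\wedge\alpha$, where $\alpha$ is a covariant space-time one-form polynomial in the Weyl variables. The equation $d\Delta=0$ makes $\upsilon\wedge d\alpha$ exact along the fibre, so $d\alpha=0$.

The amplitudes of the leading part of $\alpha$ then satisfy $P\wedge\cA=0$. The components of $P$ have no common factor, so $\cA$ is $P$ times a polynomial. (There is no invariant one-form of degree zero.) Subtracting the differential of the corresponding scalar and repeating, we find $\alpha=d\phi$ for a Weyl scalar $\phi$. The process ends because the degree is bounded at each weight.

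Subtracting a multiple of $d(\phi\upsilon)$ now removes fibre degree three. The parts of fibre degree two and one are then in turn closed along the fibre, hence exact, and can be removed. What remains is a Weyl scalar $W$ times the space-time volume form. So we may assume $h=\sqrt g\,W$.

\emph{Step 3: reducing $W$.} A covariant divergence $\nabla_\mu j^\mu$ is the variation of the flux of $j$, and can be removed. Therefore the leading part of $W$ can be removed whenever its amplitudes lie in the ideal $(P)$. Indeed, by complete reducibility the coefficients of $P$ can be chosen with the Lorentz covariance, homogeneity and permutation symmetry of the amplitudes of a vector.

For $n\geq3$ the ideal $(P)$ is radical. To see this, note that $dP$ has rank four wherever the $\lambda_i$ or the $\tl_i$ span $\mathbb C^2$. The remaining points of $P=0$ form a set of dimension $2n+1<4n-4$. So $(P)$ defines a generically reduced complete intersection, which is reduced. Thus for $n\ge3$ either $W$ is essential or its leading part can be removed.

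For $n=2$ we have $\langle12\rangle[12]\in(P)$, which leaves only $\Psi^2$ and $\bar\Psi^2$. Up to a constant multiple of $\Lambda^2$, $\Psi^2$ is proportional to the variation of the Chern--Simons functional of the self-dual spin connection. The real and imaginary parts of that functional are allowed generators. There is no invariant with $n=1$, and a constant shifts $\Lambda(\eps)$.

After finitely many steps $W$ is therefore essential or zero. In the second case we pass to the next order in $\eps$.
\end{proof}

\section{The Bracket at Highest Derivative Order}\label{s:bracket}

\subsection{The linearized system}

Let $H$ be first class and of finite order. Write $C=(H,H_a)$ and $\bN=(N,N^a)$, and let $\delta_\bN$ be the flow of $C(\bN)$. We need three fields of functions on the constraint surface.
\begin{itemize}
\item $\KK_0$ is the real field generated by the free jets and $\sqrt g$.
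\item $\mathbb F\subset\KK_0((\eps))$ is generated by the restrictions of series that involve only finitely many jets of $(g,\pi)$. It is stable under $\partial_a$. For $c\in\mathbb F$, $\delta_\bN c$ is a finite $\mathbb F$-linear combination of jets of $\bN$.
\item $\KK$ is obtained from $\KK_0$ by adjoining $\bN$ and all its space and time derivatives. On $\KK[[\eps]]$ the time derivative $\partial_t$ acts as $\delta_\bN$ on the phase space variables.
\end{itemize}

For a graded ring $F$ of homogeneous functions of a covector $\xi$, let $\Op(F)$ be the ring of formal pseudodifferential operators $a=\sum_{j\le j_0}a_j$, with $a_j\in F$ of degree $j$ and product
\[
a\circ b=\sum_\alpha\frac1{\alpha!}\,\partial_\xi^\alpha a\;\partial_x^\alpha b .
\]
Here $\xi_a$ stands for $\partial_a$. We write $\ord a$ for the order and $\sigma_j(a)=a_j$. The formal adjoint $\dagger$ multiplies a principal symbol of degree $j$ by $(-1)^j$. If the nonzero homogeneous elements of $F$ are invertible, $\Op(F)$ is a skew field.

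Let $\ell$ be the $4\times12$ linearization of $C$ and $J$ the canonical Poisson matrix. The linearization of the flow is $A_\bN=J\,\mathrm{Hess}\,C(\bN)$. Because $H$ has finite order, $\ell$ and $A_\bN$ are differential operators of order bounded uniformly in $\eps$. On the right module of columns of twelve operators put
\[
T_\bN=\delta_\bN-A_\bN,\qquad \Omega(v,v')=v^\dagger Jv',\qquad Z=\ker\ell,\qquad V=Z/Z^\perp ,
\]
where $\delta_\bN$ differentiates coefficients. Since the Hessian is self-adjoint, $\delta_\bN\Omega(v,v')=\Omega(T_\bN v,v')+\Omega(v,T_\bN v')$.

Closure gives $\delta_\bN C=O_\bN C$ for some operator $O_\bN$. On the constraint surface, this relation and its linearization read
\[
\ell J\ell^\dagger=0,\qquad \ell\, T_\bN=(\delta_\bN-O_\bN)\,\ell .
\]
The rank of $\ell$ is four, as it is at $\eps=0$. So $Z^\perp\subset Z$, $V$ has dimension four, and $T_\bN$ acts on $V$.

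Next, the Hessian of $\int\mathbf f\cdot C$ differs on the constraint surface from the Hessian with $\mathbf f$ held fixed by $\ell^\dagger\mathbf f'+\mathbf f'^\dagger\ell$, where $\mathbf f'$ is the linearization of $\mathbf f$. This difference vanishes between elements of $Z$. Linearizing the commutator of two flows therefore gives
\begin{equation}\label{flat}
[T_\bN,T_\bM]=T_{\mathbf f(\bN,\bM)}\quad\text{on }V,
\end{equation}
where $\mathbf f$ is, up to sign, the set of structure functions.

The operators $O_\bN$ and $\mathbf f'$ may have unbounded order, but they do not appear in the conclusions. For columns of differential operators in $Z$ the conclusions hold order by order in $\eps$. Such columns span $Z$ over each skew field we use, because differential operators form an Ore domain.

\subsection{The evolution has order one}

\begin{proposition}\label{order}
Over $\Op(\mathbb F(\xi))$, $V$ has a basis $e$ such that $T_\bN e=-eB_\bN$ with $\ord B_\bN\le1$.
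\end{proposition}

\begin{proof}
For any basis $e$, let $s(e)$ be the largest mean of the integers $\ord(B_\bN)_{ij}$ around a cycle of indices. Cycles of length at most four suffice, so $s(e)\in\frac1{12}\mathbb Z\cup\{-\infty\}$. If $s(e)\le s$, we can multiply the basis vectors by powers of $\xi_1$ so that all entries have order at most $s$: take as exponents the longest path lengths for the edge weights $\ord(B_\bN)_{ij}-s$. For $s=1$ the exponents are integers, so it suffices to find a basis with $s(e)\le1$.

Suppose there is none. Choose $e$ with $s=s(e)>1$ minimal, and rescale it, using twelfth roots, so that $\ord B_\bN\le s$. By \eqref{flat}, $[B_\bN,B_\bM]=\delta_\bN B_\bM-\delta_\bM B_\bN-B_{\mathbf f}$. Hence
\begin{equation}\label{comm}
\ord[B_\bN,B_\bM]\le s<2s-1 .
\end{equation}
The symbol $b_\bN=\sigma_s(B_\bN)$ is a finite linear combination of jets of $\bN$, and by \eqref{comm} its coefficient matrices commute.

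If these matrices were all nilpotent, they would be strictly triangular in a homogeneous basis of the graded space associated with the weighted order on $V$. That basis would lift to a basis of $V$ in which no cycle has mean $s$, contradicting minimality. So over an algebraic extension they have a joint eigenvalue $a_\bN\neq0$, linear in the jets of $\bN$.

Conjugate by a matrix independent of $\bN$ so that $b_\bN$ is block diagonal, with one upper triangular block for each joint eigenvalue. Conjugation preserves \eqref{comm}. Suppose the off-diagonal blocks of $B_\bN$ have order $s'>0$ and symbol $c_\bN$. At order $s+s'$, \eqref{comm} gives $[b_\bN,c_\bM]=[b_\bM,c_\bN]$. For generic numerical jets $\bM$, $\mathrm{ad}\,b_\bM$ is invertible on the off-diagonal blocks and commutes with $\mathrm{ad}\,b_\bN$. So $c_\bN=[b_\bN,x]$ with $x$ independent of $\bN$, and a further conjugation lowers $s'$.

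After finitely many steps the off-diagonal blocks have order at most zero. Then \eqref{comm} holds for each diagonal block separately. Take the trace over the block of $a_\bN$. The terms without derivatives in the symbol product cancel exactly. Since the block is triangular, order $2s-1$ gives
\[
\partial_\xi a_\bN\cdot\partial_xa_\bM-\partial_\xi a_\bM\cdot\partial_xa_\bN=0 .
\]
If $a_\bM$ contains jets of $\bM$ up to order $\rho$, only the first term contains jets of order $\rho+1$. They drop out only if $\partial_\xi a_\bN=0$. But $a_\bN$ is nonzero and homogeneous of degree $s>1$ in $\xi$, a contradiction.
\end{proof}

\subsection{Comparison with the gravitons of general relativity}

From now on we extend scalars to $\KK$ and write $T=\partial_t-A_\bN$. Put $\tau=(g^{ab}\xi_a\xi_b)^{1/2}$, and let $F$ be spanned by the homogeneous elements of $\KK(\xi,\tau)$. Define
\[
E=\Op(F[[\eps]])\ \subset\ \hat E=\Op(F)[[\eps]] .
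\]
The order is bounded uniformly in $\eps$ in $E$, but not in $\hat E$.

At $\eps=0$, count perturbations of $\pi$ as one order higher than those of $g$. The principal symbols are then those of linearized gravity in flat space. Hence $V=V_+\oplus V_-$, with bases $e_\pm$ whose metric components have order zero, with principal symbols spanning the plane of transverse traceless tensors. Moreover
\[
Te_\pm=-e_\pm B_\pm,\qquad \ord B_\pm=1,\qquad \sigma_1(B_\pm)=\omega_\pm=N^a\xi_a\pm N\tau .
\]
These bases are constructed by projecting transverse traceless data onto $\ker \ell$ and removing the off-diagonal blocks order by order, dividing by $\omega_+-\omega_-$. The same division shows that the splitting is unique and $\Omega$-orthogonal, and that it extends uniquely over $\hat E$ to any first class deformation. The matrix $\Omega(e_\pm,e_\pm)$ has order one. Its principal symbol is a nonzero multiple of the Euclidean product on the transverse traceless plane.

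Call a basis of $V_+$ over $\hat E$ \emph{tame} if it has the following properties.
\begin{enumerate}
\item It reduces to $e_+$ at $\eps=0$.
\item Its matrix $B$ has order at most one at every order in $\eps$.
\item The first nonzero coefficient $\beta$ in the $\eps$-expansion of the traceless part of $\sigma_1(B)$, if there is one, is symmetric, and $\tau^2\det\beta$ is a polynomial in $(\xi,\tau)$.
\end{enumerate}

\begin{proposition}\label{tame}
A first class deformation of finite order has a tame basis, and so does every deformation equivalent to it.
\end{proposition}

\begin{proof}
\emph{Step 1: choosing a lattice.} Work first over $\Op(\KK((\eps))(\xi))$, and put $\hbar=\xi_1^{-1}$. A \emph{lattice} $\cL$ is the span of a basis of $V$ over the operators of order at most zero. It is \emph{stable} if $T\cL\subset\cL\hbar^{-1}$. Stable lattices exist by Proposition \ref{order}. If $\cL$ is stable, so are $\cL\hbar^j$ and, by the invariance of $\Omega$, the dual
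\[
\cL^\sharp=\{v:\ord\Omega(\cL,v)\le2\}.
\]
Choose a stable $\cL\subset\cL^\sharp$ with $\cL^\sharp/\cL$ of least length. Let $j\ge0$ be least with $\cL^\sharp\hbar^j\subset\cL$. If $j\ge2$, then $\cL+\cL^\sharp\hbar^{j-1}$ is a larger stable lattice contained in its dual, which is impossible. So
\begin{equation}\label{dual}
\cL^\sharp\hbar\subset\cL\subset\cL^\sharp .
\end{equation}
For the Gram matrix $\Gamma$ of a basis of $\cL$, this says $\ord\Gamma\le2$ and $\ord\Gamma^{-1}\le-1$.

\emph{Step 2: the dispersion relation is polynomial.} Let $B$ be the matrix of $T$ in a basis of $\cL$, and put $\chi=\det(\omega-\sigma_1(B))$. Let $\mathcal M\subset V$ be the image of the columns of differential operators in $Z$, filtered by the lattices $\cL\hbar^{-j}$. It is preserved by $T$.

Pairing with a basis of $V$ taken from $\mathcal M$ embeds $\mathcal M$ in a free module of differential operators, and changes orders by a bounded amount. Since the Rees ring of differential operators is Noetherian, $\mathrm{gr}\,\mathcal M$ is finitely generated over $\KK((\eps))[\xi]$. It spans $\mathrm{gr}\,V$, because quotients of differential operators are dense in the skew field. As $\sigma_1(B)$ preserves $\mathrm{gr}\,\mathcal M$, its eigenvalues are integral over $\KK((\eps))[\xi]$. Hence $\chi$ is a homogeneous quartic polynomial in $(\omega,\xi)$.

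\emph{Step 3: the limit $\eps\to0$.} The ring $E$ is left and right Euclidean, with the $\eps$-adic valuation of the principal symbol as size function. So $Z$ and $Z^\perp$ are direct summands of $E^{12}$. Thus $V$ is free of rank four over $E$, it reduces to the undeformed $V$, and $\Omega$ is unimodular on it.

Extend $\cL$ to $\Op(F((\eps)))$. We claim that it is spanned by an $E$-basis of $V$. Up to a power of $\hbar$, any two lattices are joined by finitely many steps $\cL_1\hbar\subset\cL_2\subset\cL_1$. Such a step is given by a subspace of $F_0((\eps))^4$, and $GL_4(F_0[[\eps]])$ moves any subspace to a coordinate subspace. So each step is achieved by a matrix in $GL_4(E)$, which proves the claim.

In such a basis $B$, $\Gamma$ and $\Gamma^{-1}$ have entries in $E$. Setting $\eps=0$ gives a stable lattice $\cL_0$ that satisfies \eqref{dual}. We show that it is the lattice $\cL_*$ spanned by $e_+,e_-$.

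The additive map $\Theta v=-(Tv+vN^a\xi_a)(N\tau)^{-1}$ preserves $\cL_0$, and $\Theta\mp1$ lowers the order on $V_\pm$. Suitable polynomials in $\Theta$ therefore converge to the projections onto $V_\pm$. So $\cL_0$ is the sum of its intersections with $V_+$ and $V_-$.

Let $v=e_\pm c\in\cL_0$. The symbols are real and the Euclidean product is definite, so
\begin{equation}\label{positive}
\ord\Omega(v,v)=2\ord c+1 .
\end{equation}
By \eqref{dual}, $\ord c\le0$. Thus $\cL_0\subset\cL_*$. Conversely, $\cL_*=\cL_*^\sharp\hbar\subset\cL_0^\sharp\hbar\subset\cL_0$.

\emph{Step 4: tameness.} We may now take the basis to reduce to $(e_+,e_-)$. The symbol $\sigma_{-1}(\Gamma^{-1})$ is invertible at $\eps=0$, so $\Gamma$ has order one. Block diagonalize $B$ by matrices of order zero that equal $1$ at $\eps=0$. The resulting basis of $V_+$ has properties 1 and 2. The equation $\partial_t\Gamma=-B^\dagger\Gamma-\Gamma B$ at order two says that $\sigma_1(B)$ is symmetric with respect to $\sigma_1(\Gamma)$. Hence $\beta$ is symmetric.

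The quartic $\chi=\chi_+\chi_-$ has coefficients in $\KK[[\eps]]$ and reduces to $Q_0^2$, where $Q_0=(\omega-\omega_+)(\omega-\omega_-)$. If $\beta$ exists, the discriminant of $\chi_+$ has leading coefficient $-4\det\beta\ne0$, so $\chi$ is not a square. Correcting $Q_0$ order by order as far as possible, we obtain $\chi=Q^2+\eps^j\rho$ with polynomials $Q,\rho$, where $\rho_0=\rho|_{\eps=0}$ is not divisible by $Q_0$. The leading coefficient of the discriminant is then $-4\rho_0(\omega_+,\xi)/(2N\tau)^2$. This gives property 3.

Finally, an equivalence induces an automorphism of $\KK[[\eps]]$ that is the identity at $\eps=0$ and intertwines the derivatives $\partial_a,\partial_t$ of the two theories. For a recombination, this automorphism is the adjoint redefinition of $\bN$. The linearized transformation identifies the two pairs $(V,T)$ over $\hat E$; for a recombination this is the Hessian computation preceding \eqref{flat}. Properties 1--3 are preserved.
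\end{proof}

\section{Can Closure Tolerate a Weyl Coupling?}\label{s:weyl}

It remains to prove that \eqref{nf} has no tame basis. There is one difficulty. A change of basis generated by a non-scalar matrix of order one produces commutators of higher order, which might conceal $W$. Such a change would give the two polarizations different speeds. We first prove a lemma that excludes this.

\subsection{Transport along light rays}

At $\eps=0$, $\KK$ consists of functions of the jet of an Einstein metric in coordinates $x^\mu=(t,x^a)$. Refer all tensors to a spin frame. The independent \emph{background variables} are then the Weyl variables and the symmetrized derivatives $\nabla^jx^\mu$, $j\ge1$, of weight $j-1$. We say that $\Psi^{(j)}$ and $\bar\Psi^{(j)}$ have \emph{level} $j+2$, and that $\nabla^jx^\mu$ has level $j$. The level of a function is the highest level on which it depends. The lapse is an algebraic function of level one.

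Write the null covector $(\omega_+,\xi)$ as $k=\lambda\tl$. Symbols become Lorentz invariant rational functions of the background, the lapse and the spinors, with a bidegree in $(\lambda,\tl)$. Complex conjugation exchanges $\lambda$ and $\tl$.

Let $\mathsf e^+$ and $\mathsf e^-$ be the transverse traceless polarizations with Weyl spinors $\tl^4$ and $\lambda^4$. They have bidegrees $(-2,2)$ and $(2,-2)$, and poles only at $\tau=0$. An endomorphism $\sigma$ of their plane has components $\sigma^{\eta\eta'}=\langle\mathsf e^\eta,\sigma\mathsf e^{\eta'}\rangle$. For a tame basis put
\begin{equation}\label{m}
m=\frac\tau N\,\beta^{++}.
\end{equation}
This function has bidegree $(-2,6)$. It determines $\beta$, which is real, symmetric and traceless. By property 3, $m\bar m$ is polynomial in the spinors.

Let $D=k^\mu\nabla_\mu$, with the frame parallel and the spinors constant. In geometric optics on an Einstein background, rays are null geodesics and the polarization is parallel along them up to a scalar factor \cite{Isaacson}. For a matrix of operators $U$ put $\dot U=\partial_tU-[B_+,U]$. If $\ord U\le r$, then $\ord\dot U\le r$, and $\sigma_r(\dot U)$ is the commutator of the transport operator with $\sigma_r(U)$. That is,
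\begin{equation}\label{transport}
\sigma_r(\dot U)^{\eta\eta'}=-\frac N\tau\,D\,\sigma_r(U)^{\eta\eta'} .
\end{equation}

Let $d$ now denote the differential in the background variables. Let $d_i$ be its component in the span $S_i$ of the differentials of level $i$. Substituting plane waves of momentum $q$ identifies $S=\bigoplus S_i$ with a direct sum of spaces of polynomials. For the coordinates these are polynomials in $q$. For the Weyl variables they are polynomials in spinors $\mu,\tilde\mu$, with $q=\mu\tilde\mu$.

Applied to a variable of level $i$, $D$ gives $k$ contracted with the next variable, plus a polynomial of level at most $i$. So for $\vartheta=dX=\sum\vartheta_i$,
\begin{equation}\label{shift}
d_{i+1}(DX)=(k\cdot q)\,\vartheta_i+D\vartheta_{i+1}+(\text{terms linear in }\vartheta_{i+1},\vartheta_{i+2},\dots).
\end{equation}
Here $D\vartheta_{i+1}$ differentiates coefficients, and the last terms have polynomial coefficients.

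A \emph{prime} is an irreducible polynomial $y$ in the spinors, over the complexified background field, that divides the numerator or denominator of a bihomogeneous invariant function. We normalize one of its coefficients to $1$. We need three facts.

\begin{itemize}
\item[(a)] \emph{$D$ is injective on invariant functions of nonzero bidegree.} Such a function depends on the background, and by \eqref{shift} $D$ raises its level by exactly one.

\item[(b)] \emph{$D$ raises the order of a pole along $y$ by one, and lowers the order of a zero by one.} Multiplication by $k\cdot q$ is injective on $S$ modulo any irreducible polynomial in $(\lambda,\tl)$. If $y$ has level $r$, its normalization gives $d_ry\not\equiv0 \bmod y$. So modulo $y$, $Dy$ is a nonconstant affine function of the variables of level $r+1$. The same argument applies to irreducible background polynomials that involve variables of positive weight.

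\item[(c)] \emph{Every prime has even total degree in the spinors.} Use $\hat n$ and $N$ in place of $\nabla t$. The ring $\mathbb C[\hat n]/(\hat n\cdot\hat n+1)\cong\mathbb C[SL_2]$ is factorial and has only constant units. The same holds after adjoining the other variables. The complex Lorentz group $SL_2\times SL_2$ is connected and has no characters, so it fixes the primitive multiple of $y$ in this ring. Its element $(-1,-1)$ fixes all tensors and changes the sign of both spinors.
\end{itemize}

\subsection{Excluding birefringence}

\begin{lemma}\label{bire}
Let $m$ be an invariant function of bidegree $(-2,6)$ such that $m\bar m$ is polynomial in the spinors.
\begin{enumerate}
\item[(i)] If $m=DX$ with $X$ invariant, then $m=0$.
\item[(ii)] It is impossible that for every prime $y$ other than $\tau$ one has $m=m_y+DX_y$, with $m_y,X_y$ invariant, where $m_y$ has level at most four and no pole along $y$, and $d_4m_y\notin(k\cdot q)S$ modulo $y$.
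\end{enumerate}
\end{lemma}

\begin{proof}
We treat both parts together, by contradiction. In (i) suppose $m\neq0$, put $m_y=0$ and $X_y=X$, and let $r$ be the level of $X$. In (ii) we also have $m\ne0$: otherwise $X_y$ would have level at most three and no pole along $y$, and $d_4m_y=-(k\cdot q)d_3X_y$. In (ii) let $r=\max(4,\mathrm{level}(m)-1)$. In both cases $X_y$ has level at most $r$, and
\[
d_{r+1}m=(k\cdot q)\,\sigma,\qquad\text{where }\sigma=d_rX_y\text{ is independent of }y .
\]
We have $\sigma\ne0$, except possibly in (ii) with $r=4$.

Because of its bidegree, $m$ has a nonconstant denominator $G$. Since $m\bar m$ is polynomial, a pole $y$ of order $a$ forces a zero of order at least $a$ along $\bar y$. So $G$ and $\bar G$ are coprime, $\tau$ divides neither, and $m/\Phi$ is polynomial, where $\Phi=\bar G/G$.

Fix a pole $y$, of order $a$. By (b), $X_y$ has a pole of order $a-1\ge1$ along $y$. Hence $a\ge2$, and $y$ has level at most $r$. Also $X_{\bar y}$ has no pole along $\bar y$. Put $\vartheta=dX_{\bar y}$.

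\emph{Case 1: $y$ has level less than $r$.} Then $d_{r+1}m$ and $d_rm$ vanish modulo $\bar y^a$. The first statement gives $\sigma=\bar y^a\zeta$ with $\zeta$ regular along $\bar y$. The second gives, by \eqref{shift},
\[
d_rm_{\bar y}+(k\cdot q)\vartheta_{r-1}+a\,\bar y^{a-1}(D\bar y)\,\zeta\equiv0\pmod{\bar y^a}.
\]
In (ii) with $r=4$, reduction modulo $\bar y$ contradicts the hypothesis. Otherwise $d_rm_{\bar y}=0$. Then $\vartheta_{r-1}$ is divisible by $\bar y^{a-1}$, and
\begin{equation}\label{zeta}
\zeta\in(k\cdot q)S\pmod{\bar y}.
\end{equation}

Now $Y=\sigma/\Phi\neq0$ is polynomial in the spinors, since $(k\cdot q)Y=d_{r+1}(m/\Phi)$. The bidegree of $\sigma$ is $(-3,5)$, and by (c) that of $\Phi$ is $(2j,-2j)$ for some integer $j$. So $Y$ has bidegree $(1,1)$. The pole of $\sigma=d_rX_y$ along $y$ has order at most $a-1$, so $y$ divides $Y$. By (c), $Y=y\kappa$ with $\kappa\ne0$ independent of the spinors.

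Along $\bar y$, $\zeta$ is a unit times $\kappa$. By \eqref{zeta}, $\kappa$ is then divisible by $k\cdot q$ for infinitely many directions $k$ on the curve $\bar y=0$. A nonzero polynomial has only finitely many irreducible factors, so this case cannot occur.

\emph{Case 2: $y$ has level $r$.} Since $a\geq2$, $dm\equiv0\bmod\bar y$. Suppose that $\vartheta_{i+1},\vartheta_{i+2},\dots$ vanish modulo $\bar y$, as they do for $i=r$. Write $\vartheta_{i+1}=\bar y\zeta$. Then \eqref{shift} gives
\[
d_{i+1}m_{\bar y}+(k\cdot q)\vartheta_i+(D\bar y)\,\zeta\equiv0\pmod{\bar y}.
\]
Only $D\bar y$ depends on the variables of level $r+1$, and it does so nontrivially. Hence $d_{i+1}m_{\bar y}+(k\cdot q)\vartheta_i\equiv0$. In (ii), descending induction gives $\vartheta_i\equiv0$ for $i\ge4$, and the step $i=3$ contradicts the hypothesis.

In (i) the induction gives $dX\equiv0\bmod\bar y$. By Lorentz invariance, the derivatives of $X$ along the action of $\mathfrak{sl}_2$ on $\lambda$ alone also vanish modulo $\bar y$. These span the $\lambda$-derivatives, so Euler's identity gives $X\equiv0$. By (b), $X$ then vanishes along $\bar y$ to order at least $a+1$. By Case 1 this holds for every pole $y$. So $X/\Phi$ is a nonzero polynomial of total degree two divisible by $y\bar y$. By (c), $y\bar y$ has degree at least four, a contradiction.
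\end{proof}

\subsection{The term produced by $W$}

Assume that \eqref{nf} has a tame basis $e'$. Let $w$ and $n$ be the weight and degree of the leading part of $W$.

Fix a prime $y$ other than $\tau$. Build $e_\pm$ from two columns of the transverse traceless projector that have a $2\times2$ minor not divisible by $y$. A change in this choice multiplies $e'$ by an invertible matrix of order zero, and does not change the endomorphism $\beta$. Call a symbol \emph{regular} if it is polynomial in the variables of positive weight, and its only denominators are $\tau$, this minor and background functions of weight zero. The operators $e_\pm$, $B_\pm$ and a right inverse of $\ell$ can all be taken regular.

Give $\xi$ weight one. We say that a regular operator has \emph{type} $(w',n')$ if its total weight is at most $w'$, and its part of weight $w'$ has degree at least $n'$ in the Weyl variables. Its \emph{leading part} is the part of weight $w'$ and degree $n'$.

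Start from the basis $e_+$ for $H_{\Lambda(\eps)}$, and correct it at order $\eps^\nu$ to a basis $e$ of $V_+$ for \eqref{nf}. This uses only the right inverse of $\ell$, projection onto $V_\pm$ and division by $\omega_+-\omega_-$. All these operations are homogeneous when $\Lambda$ has weight two, and none lowers the Weyl degree. The matrix of $T$ in this basis is
\[
B=B_{\Lambda(\eps)}+\eps^\nu B_W+O(\eps^{\nu+1}).
\]
Here $B_{\Lambda(\eps)}$ has order one and scalar principal symbol, and $B_W$ is regular of type $(w-1,n-2)$.

The corrections to the constraint surface, to $\ell$ and to $\delta_\bN$ involve only $W$ and its first derivatives. At top weight these have degree at least $n-1$. So only the Hessian contributes to the leading part of $B_W$, which up to sign is the leading part of
\begin{equation}\label{hess}
\Omega(e_+,e_+)^{-1}\,e_+^\dagger\Big(\mathrm{Hess}\int N\sqrt g\,W\Big)e_+ .
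\end{equation}

Write $e'=eU$ with $U=1+\eps^jU_j+O(\eps^{j+1})$. The matrix of $T$ in the basis $e'$ is
\[
B'=B-\eps^j\dot U_j+O(\eps^{j+1}).
\]
Suppose $j<\nu$. Then $\ord\dot U_j\le1$, so $\ord U_j\le1$ by \eqref{transport} and (a). If $\sigma_1(U_j)$ were not scalar, $\beta$ would occur at order $\eps^j$, and the nonzero function \eqref{m} would equal $D\sigma_1(U_j)^{++}$. Lemma \ref{bire}(i) excludes this.

So $\sigma_1(U_j)$ is scalar. Commutators with $U_j$ therefore preserve both the order bound and the property of having scalar principal symbol. Hence $e'\exp(-\eps^jU_j)$ is again tame, with the same $\beta$. Repeating this step, we arrive at $j=\nu$.

Now $B_W-\dot U_\nu$ has order at most one, and the traceless part of its symbol of order one is $\beta$ or zero. Let $m$ be given by \eqref{m} in the first case, and let $m=0$ in the second. It does not depend on $y$.

Let $r$ be the larger of $\ord B_W$ and $\ord U_\nu$. If $r\ge2$, then in components
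\[
\sigma_r(B_W)=-\frac N\tau D\sigma_r(U_\nu).
\]
By (b), $\sigma_r(U_\nu)$ is regular. The part of $D$ that raises the background weight by one and preserves the Weyl degree is injective, by the proof of (a). So $\sigma_r(U_\nu)$ has type $(w-2,n-2)$. Subtract this symbol from $U_\nu$, subtract its dot derivative from $B_W$, and repeat. We obtain a regular $U^\flat$ of type $(w-2,n-2)$ such that
\[
B^\flat=B_W-\dot U^\flat\qquad\text{and}\qquad U_\nu-U^\flat
\]
both have order at most one. The operator $B^\flat$ is regular of type $(w-1,n-2)$, and
\begin{equation}\label{my}
m=m_y+DX_y,\qquad m_y=\frac\tau N\sigma_1(B^\flat)^{++},\qquad X_y=\sigma_1(U_\nu-U^\flat)^{++}.
\end{equation}

\subsection{Growth of the amplitudes}

Keep only leading parts. Set $\nabla^jx^\mu=0$ for $j\ge2$, and take $\nabla x^\mu$ generic. This describes flat space in linear coordinates, where $B_+=\omega_+(\xi)$. Choose a generic point of any component of $P=0$. Insert the waves $3,\dots,n$ multilinearly for the Weyl variables, and put $q=p_3+\dots+p_n$. Then
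\begin{equation}\label{udot}
\dot U^\flat=\big(q_t-\omega_+(\xi+\vec q\,)+\omega_+(\xi)\big)U^\flat .
\end{equation}

Now apply the shift
\[
\tl_1\to\tl_1+z\tl_2,\qquad\lambda_2\to\lambda_2-z\lambda_1 ,
\]
which preserves $P=0$. It gives $p_1(z)=p_1+zk$, with $k=\lambda_1\tl_2$. Evaluate all symbols at the spatial part of $p_1(z)$, as Laurent series in $1/z$. Both $p_1(z)$ and $p_1(z)+q=-p_2(z)$ are null, with leading term $zk$. So \eqref{udot} vanishes, and $B_W=B^\flat=O(z)$.

By \eqref{hess}, the matrix element of $(\tau/N)B_W$ between the polarizations of waves $1$ and $2$, with $\tau$ evaluated at $-p_2(z)$, is a nonzero constant times the shifted amplitude. The two polarizations grow as $z^{2\eta_1}$ and $z^{-2\eta_2}$. Therefore, with a constant $c\ne0$,
\begin{equation}\label{growth}
\cA(z)=c\,z^{2(\eta_1-\eta_2)}\Big(z^2\,\frac\tau N\sigma_1(B^\flat)^{\eta_2\eta_1}(\lambda_1,\tl_2)+O(z)\Big).
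\end{equation}
The same holds for every ordered pair of waves.

If $\eta_1=-1$ and $\eta_2=+1$, the polynomial $\cA(z)$ is $O(z^{-2})$, so it vanishes. Thus all amplitudes of mixed helicity vanish on $P=0$. Since $W$ is real and essential, $\cA=\cA_{+\dots+}$ does not vanish there. By \eqref{growth}, it has degree at most two under every shift.

\subsubsection*{Case $n\ge4$}

The operators
\[
\mathsf E_{ij}=\tl_i\cdot\frac{\partial}{\partial\tl_j}-\lambda_j\cdot\frac{\partial}{\partial\lambda_i}
\]
preserve $P$ and give an action of $\mathfrak{gl}_n$. The off-diagonal ones generate the shifts. Polynomial functions of fixed degree on $P=0$ form a finite dimensional representation, which we equip with a $U(n)$ invariant Hermitian product.

We have $\mathsf E_{ii}\cA=4\cA$, and $\mathsf E_{ij}^3\cA=0$ for $i\ne j$. So for the $\mathfrak{sl}_2$ of each pair, $\cA$ has weight zero and only components of spin at most two. The expectation value of $\mathsf E_{ij}\mathsf E_{ji}+\mathsf E_{ji}\mathsf E_{ij}$ in $\cA$ is therefore at most $12$. The Casimir operator $\sum_{i,j}\mathsf E_{ij}\mathsf E_{ji}$ has expectation value at most $16n+6n(n-1)$.

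On the other hand, the terms of the Casimir operator that mix $\lambda$ and $\tl$ contain a factor $P$, and vanish on $P=0$. Let $\cA$ have degree $2l$ in the $\lambda_i$ and $2\tilde l$ in the $\tl_i$. By Lorentz invariance, the two remaining parts take their values on the Young diagrams $(l,l)$ and $(\tilde l,\tilde l)$. Since $\tilde l=l+2n$, the eigenvalue is
\[
2l(l+n-2)+2\tilde l(\tilde l+n-2)\ \ge\ 4n(3n-2).
\]
Thus $12n^2-8n\le6n^2+10n$, which forces $n\le3$.

\subsubsection*{Case $n=3$}

On $P=0$, either all $\langle ij\rangle$ or all $[ij]$ vanish. The helicities then force $w=6$ and
\[
\cA=\alpha\,[12]^2[23]^2[31]^2,\qquad\alpha\ne0 .
\]
So $B^\flat$ has type $(5,1)$. The function $m_y$ in \eqref{my} has background weight at most four, and its terms of weight four contain a Weyl variable. Hence it has level at most four. It is regular, so it has no pole along $y$.

The coefficient of $\bar\Psi^{(2)}$ in $m_y$ involves no background variable of positive weight, so \eqref{growth} computes it. Take $\lambda_1=\lambda_3=\lambda$ and $\lambda_2$ parallel to $\lambda$, and put $\tl_2=\tl$, $\tl_3=\tilde\mu$. Momentum conservation gives $[12]^2=[23]^2$. The coefficient of $z^2$ in $\cA(z)$ is then $\alpha[\tl\tilde\mu]^6$.

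Thus the $\bar\Psi$ component of $d_4m_y$, at $\mu=\lambda$, is a nonzero constant times $[\tl\tilde\mu]^6$. This is nonzero modulo $y$, whereas $k\cdot q$ vanishes at $\mu=\lambda$. So $d_4m_y\notin(k\cdot q)S$ modulo $y$. Since $y$ was any prime other than $\tau$, \eqref{my} contradicts Lemma \ref{bire}(ii).

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{single}]
We have shown that \eqref{nf} has no tame basis. By Proposition \ref{tame}, it is not equivalent to a first class deformation of finite order. Proposition \ref{normal} now gives the theorem.

For the corollary, note that the bracket of densities of weights $w$ and $w'$ has weight $w+w'-1$, counting derivatives of the lapses. So $H_0+\sum\eps^{w-2}H^{(w)}$ is a first class deformation of finite order. Every step in the proof of Proposition \ref{normal} can be taken homogeneous in the weight. No constant term arises, and by the above no essential term does. We can then set $\eps=1$ at each weight.
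\end{proof}

\section{Outlook}

The equivalence in Theorem \ref{main} is formal. We do not show that the transformations converge or have finite order. For $\Lambda\ne0$ we also do not exclude first class constraints that lie on no family through $H_\Lambda$.

Reality and Lorentzian signature enter through the definiteness in \eqref{positive} and the conjugation in Lemma \ref{bire}. The theories of \cite{Bengtsson,Krasnov} show that rigidity fails for complex coefficients and in Riemannian signature. Theorem \ref{main} shows that these theories have no real Lorentzian counterpart among finite order deformations of the ADM constraint.

In higher dimensions the Lovelock theories \cite{TZ} provide further first class deformations of finite order. The proof of Proposition \ref{order} does not depend on the dimension. Section \ref{s:weyl} does, as it must, because Lovelock gravitons are birefringent. Whether the Lovelock constraints exhaust the first class deformations of finite order, once derivatives of the momenta are allowed, is not settled here.

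\end{document}
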